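\documentclass[10pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\1{{\mathbf 1}}
\def\S{{\mathcal S}}
\def\HH{{\mathcal H}}

\title{Persistent $L^1$ Divergence with Prescribed Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent LaVictoire proved that every subsequence of the ergodic averages along the $d$th powers or the primes diverges for some integrable function. For each subsequence, we give an explicit entropy condition on the distribution of $f$ under which a generic rearrangement of $f$ has unbounded averages almost everywhere. For the primes we show that this condition is optimal up to an iterated logarithm, whatever the subsequence. We also remove three of the five hypotheses of LaVictoire's general criterion and weaken the other two.
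\end{abstract}

\section{Introduction}

By a dynamical system $(X,\mathcal F,\mu,\tau)$ we mean an invertible measure-preserving map of a standard probability space. Given positive integers $n_1<n_2<\cdots$, write
$$A_Nf(x):=\frac1N\sum_{k=1}^Nf(\tau^{n_k}x).$$
For nonempty $\S\subset\N$, let $W(\S)$ be the least constant such that
$$\Big\|\sup_{N\in\S}|A_Nf|\Big\|_{1,\infty}\le W(\S)\|f\|_1$$
in all systems. By the principles of Sawyer \cite{Sa} and Conze \cite{Co}, if $W(\S)=\infty$ then every non-atomic ergodic system carries an $f\in L^1$ whose averages along $\S$ diverge on a set of positive measure. A sequence for which such divergence occurs along every infinite $\S$ is called \emph{persistently universally $L^1$-bad}.

For polynomials and for the primes, the averages converge a.e.\ when $f\in L^p$, $p>1$, by work of Bourgain \cite{Bo1,Bo2} and Wierdl \cite{Wi}. For the primes, Trojan \cite{Tr} extended this to $L(\log L)^2\log\log L$; see also \cite{LMR}. Buczolich and Mauldin \cite{BM} showed that convergence along the squares fails in $L^1$. LaVictoire \cite{La} then proved that the $d$th powers and the primes are persistently universally $L^1$-bad. His method has since been applied to primes of the form $x^2+ny^2$ \cite{Fo}, to squares of primes \cite{Mo}, and to short intervals \cite{FMS}.

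These divergence theorems do not say which functions can be bad, or how the answer depends on $\S$. To address this, put
$$G(t):=t^{\log\log t}\ \text{ for the $d$th powers},\qquad G(t):=e^t\ \text{ for the primes}.$$
The \emph{skeleton} of $\S$ is the finite or infinite sequence
$$t_0:=\min\{N\in\S:N\ge100\},\qquad t_{h+1}:=\min\{N\in\S:N\ge G(t_h)\},$$
and $J(\S)$ is its number of terms. Set
$$m_h(f):=\int_{t_h<|f|\le t_{h+1}}|f|\,d\mu,\qquad \kappa(x):=\frac{\log(x+16)}{\log\log(x+16)}.$$
Terms with $m_h=0$ are omitted from the sums below. The \emph{rearrangements} of a real $f\in L^1(X)$ are the functions on $X$ with the same distribution. They form a complete metric space in the $L^1$ metric.

\begin{theorem}\label{lower}
Let $n_k=k^d$ with $d\ge2$, or let $n_k$ be the $k$th prime.
\begin{description}
\item[(a)] For every finite $\S$ we have $W(\S)\ge c\,\kappa(J(\S))$, where $c>0$ depends only on the sequence.
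\item[(b)] Let $\S$ be infinite, and let $f$ be a real integrable function on a non-atomic ergodic system with
\begin{equation}\label{entropy}
\sum_hm_h(f)\,\kappa\big(1/m_h(f)\big)=\infty.
\end{equation}
Then $\limsup_{N\in\S}|A_Ng|=\infty$ a.e.\ for a residual set of rearrangements $g$ of $f$.
\end{description}
\end{theorem}

For the primes, replacing $\kappa$ by the logarithm gives a converse.

\begin{theorem}\label{upper}
Let $n_k$ be the $k$th prime. For every finite $\S$ we have $W(\S)\le C\log(2+J(\S))$. If $\S$ is infinite, and $f$ is an integrable function on any system with
$$\sum_hm_h(f)\log\big(1/m_h(f)\big)<\infty,$$
then $A_Nf$ converges a.e.\ along $\S$.
\end{theorem}

\begin{corollary}\label{orlicz}
Let $\S$ be infinite, let $J_\S(t):=\#\{h:t_h\le t\}$, and let $\Psi\ge1$ be nondecreasing. If $\liminf_{t\to\infty}\Psi(t)/\kappa(J_\S(t))=0$, then every non-atomic ergodic system carries a $g\ge0$ with $\int g\Psi(g)<\infty$ and $\limsup_{N\in\S}A_Ng=\infty$ a.e. For the primes, $\int|f|\log(2+J_\S(|f|))<\infty$ implies a.e.\ convergence along $\S$.
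\end{corollary}

When $\S=\N$, we have $\log J_\S(t)\sim\log\log\log t$ for the powers. For the primes, $J_\N(t)$ is within $O(1)$ of the number of logarithms needed to bring $t$ below 1.

The same construction improves the general criterion \cite[Theorem 3.1]{La}.

\begin{theorem}\label{criterion}
Let $q_1,q_2,\dots$ be pairwise coprime, and let $\Lambda_j\subset\Z_{q_j}$ be nonempty sets with $\prod_j|\Lambda_j|/q_j=0$. Let $\pi$ be the product of the uniform probability measures on the $\Lambda_j$. Suppose that some weak$^*$ limit point, as $N\to\infty$ in $\S$, of the empirical distribution of $n_1,\dots,n_N$ in $\prod_j\Z_{q_j}$ is not singular with respect to $\pi$. Then $W(\S)=\infty$.
\end{theorem}

Hypotheses (3.1) and (3.5) of \cite{La} give $|\Lambda_j|/q_j\to0$ and make every limit point dominate a multiple of $\pi$. Thus the second family of moduli in (3.2), the spacing condition (3.3) and the difference condition (3.4) are all unnecessary. The vanishing of the product cannot be dropped, as $n_k=k$ shows. By the prime number theorem in progressions, Theorem \ref{criterion} applies at once to all fixed powers of the primes, and to every set of primes of positive lower relative density.

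Section 2 sketches the construction. Section 3 states the general result and deduces Theorems \ref{lower} and \ref{criterion}. Section 4 reduces it to a statement about stationary processes, which is proved in Sections 5 and 6. Section 7 proves Theorem \ref{upper}, and Section 8 records what we leave unsettled.

On a finite group, $\P$ and $\E$ refer to the uniform measure. We write $a\lesssim b$ for $a\le Cb$ with an absolute constant. We will use that $\kappa$ is increasing, and that $m\mapsto m\kappa(1/m)$ is increasing and subadditive.

\section{Outline of the Argument for the Squares}

This section is only a guide and is not used in the proofs.

If $q$ has many prime factors, long square averages spread an interval of $\Z_q$ evenly over a thin union of intervals. Adding translates, we obtain a function $\varphi\ge0$ of mean about $\gamma$ whose long averages are at least 1 on a set $R$ of measure about $\gamma$. Short averages almost never cross the boundary of $R$.

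Suppose that, using averages as long as we please, we can build a function of mean 1 whose maximal function is at least $K$ nearly everywhere. Multiplying it by $\varphi$ gives the level $K$ on $R$ at a cost of $\gamma$. Repeat this on the complement of $R$, with a smaller modulus and shorter averages, and continue until nearly all of the space is covered. The total cost is again about 1. However, a long average starting in $R$ also sees the mass placed outside $R$, and this raises the level from $K$ to about $K+1$.

Each such step wastes a proportion $O(\gamma)$ of the mass. We can therefore take $K$ steps with $\gamma\approx1/K$, using $J=K^{O(K)}$ lengths of averaging. This explains $\kappa$. Finally, random sampling lets each piece take any values that are large compared with its moduli and small compared with its length of averaging. In this way we prescribe the distribution.

Carrying an example onto a thickened set of residues is the idea of Buczolich and Mauldin \cite{BM}, and the random shifts on blocks used below come from \cite{La}. The additive gain at each step follows the pattern of Ornstein's counterexample, as presented by Tao \cite{Ta}.

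\section{Main Theorem}

For nonempty $\Lambda\subset\Z_q$, put $T\varphi(x):=|\Lambda|^{-1}\sum_{a\in\Lambda}\varphi(x+a)$. For $V\subset\Z_q$, put $V^D:=V-\{0,\dots,D\}$.

\begin{definition}
The set $\Lambda$ is \emph{$(D,\eta)$-thin} if there are a nonempty $V\subset\Z_q$ and $\varphi\ge0$ with $T\varphi\ge1$ on $V$ and
$$\P(V)\le\eta,\qquad\max\{\E\varphi,\P(V^D)\}\le(1+\eta)\P(V),\qquad\E(\1_V\,T\1_V)\le\eta\P(V).$$
\end{definition}

\begin{definition}
A finite or infinite sequence of integers $2\le u_0<u_1<\cdots$ is a \emph{ladder} with constant $\beta\in(0,1]$ if there are pairwise coprime $q_h$ and sets $\Lambda_h\subset\Z_{q_h}$ such that, whenever $u_{h+1}$ exists:
\begin{description}
\item[(L1)] $\Lambda_h$ is $(n_{u_h},1/u_h)$-thin.
\item[(L2)] $u_{h+1}\ge(n_{u_h}q_0\cdots q_h)^5$.
\item[(L3)] With $N=u_{h+1}$ and $\Lambda=\Lambda_0\times\dots\times\Lambda_h$, there is $\vartheta:\Lambda\to[0,1]$ of mean at least $15/16$ such that
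$$\#\{k\le N:n_k\equiv a\bmod q_0\cdots q_h\}\ge\beta\vartheta(a)N/|\Lambda|\qquad(a\in\Lambda).$$
\end{description}
\end{definition}

\begin{theorem}\label{main}
Let $\{u_h\}$ be a ladder with constant $\beta$. If it has $J$ terms, then $W(\{u_h\})\ge c_\beta\kappa(J)$. If it is infinite, then Theorem \ref{lower}(b) holds with $\{u_h\}$ in place of both $\S$ and its skeleton.
\end{theorem}

To construct ladders we use the quantities
$$c_s(\Lambda):=\frac{|\Lambda\cap(\Lambda+s)|}{|\Lambda|},\qquad e_s(\Lambda):=\P_{a,a'\in\Lambda}(a'-a+s\in\Lambda)=\E_{a\in\Lambda}\,c_{a-s}(\Lambda).$$
Like $\P(\Lambda)$, they are multiplicative over coprime moduli.

\begin{lemma}\label{thin}
Let $0<\eta\le1$ and $D,w\in\N$. Suppose that $\P(\Lambda)$, the $c_s$ with $0<s<w$, and the $e_s$ with $|s|<w$ are all at most $\eta/4w$. If $w\ge4D/\eta$ or $c_w\ge1-\eta/4D^2$, then $\Lambda$ is $(D,\eta)$-thin.
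\end{lemma}

\begin{proof}
Let $\delta=\P(\Lambda)$, $\varphi=|\Lambda|\1_{[0,w)}$ and $V=\bigcup_{0\le s<w}(s-\Lambda)$. Then $T\varphi\ge1$ on $V$ and $\E\varphi=w\delta$. Summing over pairs of translates gives
$$(1-\eta/8)w\delta\le\P(V)\le w\delta,\qquad\E(\1_VT\1_V)\le\delta\sum_{0\le s,s'<w}e_{s'-s}\le w\delta\eta/4.$$
It remains to check that $\P(V^D)\le(1+\eta/4)w\delta$. If $w\ge4D/\eta$, use $\P(V^D)\le(w+D)\delta$. Otherwise, each of the $D$ additional translates of $-\Lambda$ is obtained from one inside $V$ by at most $D$ shifts by $w$. Hence $\P(V^D\setminus V)\le D^2(1-c_w)\delta\le\delta\eta/4$.
\end{proof}

\begin{claim}
Theorem \ref{main} implies Theorem \ref{lower}.
\end{claim}

\begin{proof}
Discard the terms of the skeleton below a large constant depending only on $\{n_k\}$, and let $\{u_h\}$ consist of every fourth remaining term. At least $J(\S)/4-O(1)$ terms are left, and (\ref{entropy}) survives because $m\kappa(1/m)$ is increasing. So it suffices to show that $\{u_h\}$ is a ladder. Write $u=u_h$, $w=4un_u$ and $Q=q_0\cdots q_h$.

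For the powers, let $q_h$ be a product of $\lceil C_d\log u\rceil$ primes $p\equiv1\bmod d$ in $((\log u)^2,2(\log u)^2]$, and let $\Lambda_h$ be the $d$th powers of units. These ranges of primes are disjoint. Modulo each such $p$, the standard bound for Jacobi sums gives $c_s=1/d+O_d(p^{-1/2})$ for $p\nmid s$. Thus the local density, every local $e_s$, and the local $c_s$ with $p\nmid s$ are at most $3/4$. An integer $0<s<w$ has at most $\log_2w$ prime factors, so Lemma \ref{thin} gives (L1) if $C_d$ is large. Since $Q\le u^{O_d(\log\log u)}$ and $u_{h+1}\ge u^{(\log\log u)^2}$, we have (L2). Every $a\in\Lambda$ has $\phi(Q)/|\Lambda|$ roots modulo $Q$, and $\phi(Q)/Q\ge1-\sum_iO_d(1/\log u_i)\ge1/2$. Hence (L3) holds with $\vartheta=1$ and $\beta=1/4$.

For the primes, $w\le u^3$. Let $q_h$ be the product of the primes in $(u^3,\exp(u^{11})]$, and let $\Lambda_h$ be the units. The local factors in Lemma \ref{thin} are at most $1-1/2p$, so their products are at most $u^{-5}$ by Mertens' theorem. This gives (L1). The ranges of primes are disjoint and $Q\le\exp\exp\exp u\le\log u_{h+1}$. Thus (L2) holds, and the Siegel--Walfisz theorem gives (L3) with $\vartheta=1$ and $\beta=1/4$.
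\end{proof}

\begin{claim}
Theorem \ref{main} implies Theorem \ref{criterion}.
\end{claim}

\begin{proof}
Shrink $\S$ so that the empirical distributions converge to the given limit $\nu$. Then $\nu\ge c\1_E\pi$ for some $c>0$ and $\pi(E)>0$. By martingale convergence, $E$ has relative measure at least $15/16$ in some cylinder. Deleting the coordinates of that cylinder, we may assume
\begin{equation}\label{dom}
\nu\ge\beta\1_E\pi,\qquad\pi(E)\ge15/16.
\end{equation}
By a block we mean a product of finitely many consecutive $\Lambda_j$.

\emph{Case 1: $\sum_j(1-e_s(\Lambda_j))=\infty$ for every $s\in\Z$.} Given $D$ and $\eta$, let $w$ be the least positive integer with $\sum_j(1-c_w(\Lambda_j))<\infty$, or $w=\lceil4D/\eta\rceil$ if there is none. A block that starts late enough and is long enough satisfies Lemma \ref{thin}. Choose disjoint blocks and elements $u_h\in\S$ alternately. By (\ref{dom}) we obtain an infinite ladder with constant $\beta/2$, where $\vartheta$ is a conditional probability of $E$.

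\emph{Case 2: the sum converges for some $s$.} Let $\eta_i=2^{-i-3}$ for $i\ge1$. Choose disjoint blocks $\Gamma_i$ with $\P(\Gamma_i)\le\eta_i$ and $e_s(\Gamma_i)\ge1-\eta_i^2$. The set $B=\{x:c_x(\Gamma_i)\ge1-\eta_i\}$ contains 0 and all but a proportion $\eta_i$ of $\Gamma_i-s$. Since $c_x\ge1-2\eta_i$ on $B-B$ and $\sum_xc_x=|\Gamma_i|$, we have
$$|B-B|\le|\Gamma_i|/(1-2\eta_i)<\tfrac32|B|.$$
For $b,b'\in B$, the sets $b-B$ and $b'-B$ therefore share more than $|B|/2$ points. So $|B\cap(B+x)|>|B|/2$ for all $x\in B-B$. Any two of these intersections meet, and hence $B-B$ is a subgroup. Its index $r_i$ tends to infinity. By (\ref{dom}), for each $i$ and all large $N\in\S$, at least $\beta N/2$ of the numbers $n_k':=n_k-s$ with $k\le N$ are positive multiples of $r_1\cdots r_i$. We may replace $n_k$ by $n_k'$ without changing $W(\S)$.

Fix $J$. We choose $N_1<\dots<N_J$ in $\S$ and fractions $\theta_1,\dots,\theta_J$ with denominators among the $r_i$. Let $K_j$ be the set of $k\le N_j$ with $n_k'>0$ and $n_k'\theta_i\in\Z$ for all $i<j$. Let $\xi=1/(4Jn'_{N_{j-1}})$, or $\xi=1$ if $j=1$. For large $N_j$ we have $|K_j|\ge\beta N_j/2$, and the mean of $\|n_k'\theta\|_{\R/\Z}$ over $k\in K_j$ and $0<\theta<\xi$ is close to $1/4$. By continuity we can choose $\theta_j\in(0,\xi)$ so that the mean over $K_j$ is at least $1/5$.

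Rotate $\T^J$ by $(\theta_1,\dots,\theta_J)$ and let $f$ be the indicator of $[0,\frac12)^J$. The sets
$$X_j=\{z:z_j\in[\tfrac12,1),\ z_i\in[0,\tfrac12-\tfrac1{4J})\text{ for }i\ne j\}$$
are disjoint and have measure at least $\|f\|_1/2$. For $k\in K_j$, the rotation by $n_k'\theta$ fixes the coordinates before $j$ and advances those after $j$ by less than $1/4J$. So $A_{N_j}f$ has mean at least $\beta/5$ on $X_j$. Being bounded by 1, it is at least $\beta/10$ on a proportion $\beta/10$ of $X_j$. Thus $W(\S)\ge\beta^2J/200$ for every $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orlicz}]
Choose even $H_i$ with $H_{i+1}\ge2H_i$ and $\Psi(t_{H_i})\le2^{-i}\kappa(H_i)$. Let the nonzero values of $f$ be the $t_{h+1}$ with $H_i/2\le h<H_i$, where $m_h(f)=2/(H_i\kappa(H_i))$. Then $\int f\Psi(f)\le1$, and each $i$ contributes at least 1 to (\ref{entropy}). The last assertion follows from Theorem \ref{upper} and the inequality $m\log(1/m)\le2m\log(h+2)+(h+2)^{-2}$.
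\end{proof}

\section{The Main Step}

Fix a ladder and a probability measure $\rho$ on $\R$. In Sections 4--6 we write $I_h=(u_h,u_{h+1}]$ and $m_h=\int_{I_h}x\,d\rho$. For a stationary process $(g(y))_{y\in\Z}$, put $A_Ng=N^{-1}\sum_{k\le N}g(n_k)$.

\begin{proposition}\label{step}
There are absolute constants $c,J_0>0$ with the following property. Let $\lambda\ge1$ and $J\ge J_0$. Let $\HH$ be a finite set of indices with $\bar m:=\sum_{h\in\HH}m_h>0$. Suppose that for each $h\in\HH$ the term $u_{h+2}$ exists, $u_h\ge16\lambda/\beta$, and $m_h\le\bar m/J$. Then there is a stationary process $g\ge0$ such that
\begin{description}
\item[(1)] $\P(g(0)\in B)\le\rho\big(B\cap\bigcup_{h\in\HH}I_h\big)$ for all Borel $B\subset(0,\infty)$;
\item[(2)] $\P(\sup_hA_{u_h}g>\beta\lambda)\ge c\min\{1,\bar m\kappa(J)/\lambda\}$.
\end{description}
\end{proposition}

\begin{claim}
Proposition \ref{step} implies Theorem \ref{main}.
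\end{claim}

\begin{proof}
For a ladder of $J$ terms we may assume $J$ large, since $W\ge1$. Take $\lambda=1$, a set $\HH$ of at least $J/2$ admissible indices, and equal masses with $\bar m=1/\kappa(J)$. Then $\E g(0)\le1/\kappa(J)$ by (1), and (2) gives the lower bound.

Now let the ladder be infinite, and let $\rho$ be the law of $f$. By subadditivity, after changing the sign of $f$ if necessary, $\sum m_h\kappa(1/m_h)=\infty$. The sets $\HH_i=\{h:2^{-i-1}<m_h\le2^{-i}\}$ are finite; let $\bar m_i$ be their masses. The indices $i\ge0$ with $\bar m_i\le2^{-i/2}$ contribute a finite amount to the series. For the others, $m_h\le\bar m_i/2^{i/2}$ on $\HH_i$, and $\sum\bar m_i\kappa(2^{i/2})=\infty$.

Given $\lambda,U\ge1$ and $\varepsilon>0$, apply the proposition to finitely many such $\HH_i$ with $i$ large, and let $g$ be the maximum of independent copies of the resulting processes. Since the series diverges, we can arrange that the nonzero values of $g$ exceed $U$, that their law is dominated by $\rho$, and that
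$$\P\big(\max_{N\in\S_0}A_Ng>\beta\lambda\big)>1-\varepsilon$$
for some finite part $\S_0$ of the ladder.

By Baire's theorem, it suffices to show that for each $r\in\N$ the open set
$$O_r=\big\{f':\mu\big(\sup_hA_{u_h}f'>r\big)>1-1/r\big\}$$
is dense among the rearrangements. Fix a rearrangement $f_0$ and $\varepsilon<1/3r$. Choose $U$ with $\mu(|f|>U)<\varepsilon$, and take $g$ as above with $\beta\lambda=r+U$.

Take a Rokhlin tower of height $\ell>n_{\max\S_0}/\varepsilon$ whose complement $E$ has measure $\varepsilon$. The base is non-atomic, so there is a function $\tilde g$, zero on $E$, whose columns have the law of $(g(0),\dots,g(\ell-1))$. The set $F=E\cup\{\tilde g>0\}\cup\{|f_0|>U\}$ has measure at most $3\varepsilon$. On $(U,\infty)$, the law of $f_0|_F$ dominates that of $\tilde g$. We can therefore rearrange $f_0$ within $F$ to obtain $f_1$ with
$$f_1=\tilde g\ \text{ on }\{\tilde g>0\},\qquad\{f_1<-U\}\subset E.$$
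On the tower $f_1\ge\tilde g-U$, so $\max_{N\in\S_0}A_Nf_1>r$ on a set of measure at least $(1-\varepsilon)^3$. Thus $f_1\in O_r$. Finally, $\|f_1-f_0\|_1\le2\int_F|f_0|$ tends to zero with $\varepsilon$.
\end{proof}

\section{Defining the Process}

We first enlarge a thin set to one of prescribed measure.

\begin{lemma}\label{cover}
Let $0<\gamma\le1/16$ and let $\Lambda\subset\Z_q$ be $(D,\gamma^2)$-thin. There are $R\subset\Z_q$ and $\varphi\ge0$ such that $T\varphi\ge1$ and $T\1_R\le1/2$ on $R$, and
$$\gamma(1-7\gamma)\le\P(R),\qquad\P(R^D)\le\gamma,\qquad\P(R)\le\E\varphi\le\gamma.$$
\end{lemma}

\begin{proof}
Let $V,\varphi_0$ witness thinness, and let $r=\lfloor\gamma/((1+\gamma^2)\P(V))\rfloor$. Then $r\P(V)\ge\gamma(1-2\gamma)$. For independent uniform $y_1,\dots,y_r$, put
$$\varphi=\sum_i\varphi_0(\cdot-y_i),\qquad R_0=\bigcup_i(V+y_i),\qquad R=\{x\in R_0:T\1_{R_0}(x)\le1/2\}.$$
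Since $\E\varphi=\E T\varphi$, only the lower bound for $\P(R)$ needs proof. Let $x$ be uniform in $V+y_i$. It lies in another translate with probability at most $\gamma$. Also $\E T\1_{R_0}(x)\le\gamma^2+\gamma$, so $x\notin R$ with probability at most $4\gamma$. The expected measure of $R$ is therefore at least $r\P(V)(1-5\gamma)\ge\gamma(1-7\gamma)$.
\end{proof}

\noindent\textbf{The tree.} Let $K$ be the largest integer with $16(512K^2)^K\le J$, so that $K\gtrsim\kappa(J)$. Put $\gamma=1/16K$ and $b=\gamma^{-2}$. Then
\begin{equation}\label{alpha}
\alpha:=\gamma(1-7\gamma)\sum_{j=0}^{b-1}(1-\gamma)^j\ge1-8\gamma,\qquad\alpha^K\ge\tfrac12,\qquad(1-7\gamma)^{-K}\le2.
\end{equation}
The \emph{nodes} are the words of lengths $1,\dots,K$ in the letters $1,\dots,2b$, and the \emph{leaves} are those of length $K$. Number the nodes $1,\dots,M$ in dictionary order, each word preceding its extensions. Then $8M\le J$. \emph{Siblings} are words differing only in their last letter. For a leaf $w=i_1\dots i_K$ set
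$$p_w=\prod_{s=1}^K\gamma\big(1-\gamma(1-7\gamma)\big)^{2b-i_s},$$
and set $p_v=0$ for the other nodes. By (\ref{alpha}), $\sum_vp_v\le2$.

\medskip\noindent\textbf{Allocating the ladder.} Let $h_1$ be the $(M+1)$st element of $\HH$. Given $h_v$, let $k_v>h_v$ be minimal such that $\HH_v=\{h\in\HH:h_v<h<k_v\}$ has mass at least $\bar mp_v/4$. Put
$$h_{v+1}=k_v+1,\qquad N_v=u_{k_v+1}.$$
Each node skips two indices and overshoots its quota by at most one. The total mass needed is thus at most $\bar m/2+4M\bar m/J\le\bar m$, so the procedure can be completed. Note that $u_{h_v}\ge\max\{M,16\lambda/\beta\}$.

Since $M\ge\gamma^{-2}$, Lemma \ref{cover} applies to $\Lambda_{h_v}$ with $D=D_v:=n_{u_{h_v}}$. Call the resulting objects $R_v$ and $\varphi_v$. If $v>w$, then $D_v\ge n_{N_w}$.

\medskip\noindent\textbf{Random shifts.} Let $v^*$ be the last leaf beginning with $v$, and put $L_v=2Mn_{N_{v^*}}$. Independently for each $v$, cut $\Z$ into intervals of length $L_v$ with a uniformly random offset. On each interval let $\omega_v(y)$ be $y$ plus an independent uniform element of $\Z_{q_{h_v}}$. The process $\omega_v$ is stationary, and $\omega_v(0)$ is uniform and independent of the offset. Its values at two points at distance at least $L_v$ are independent.

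For a leaf $w$ with initial subwords $v_1,\dots,v_K=w$, define
$$F_w(y)=\prod_{s=1}^K\Big(\varphi_{v_s}(\omega_{v_s}(y))\prod_{v\text{ a later sibling of }v_s}\1\{\omega_v(y)\notin R_v\}\Big).$$
Then $\E F_w(0)\le p_w$ and $F_w\le q_0\cdots q_{h_w}$.

\medskip\noindent\textbf{Sampling.} Let $\rho_w$ be $\rho$ conditioned on $\bigcup_{h\in\HH_w}I_h$, and let $x_w\ge u_{h_w+1}$ be its mean. Put $\theta=16\lambda/K$. By (L2), $\theta F_w/x_w\le1/M$. Given the $\omega_v$, and independently for each $y$, select at most one leaf, choosing $w$ with probability $\theta F_w(y)/x_w$. If $w$ is selected, sample $g_0(y)$ from $\rho_w$. If no leaf is selected, put $g_0(y)=0$.

The part of $g_0(y)$ coming from $w$ has conditional mean $\theta F_w(y)$. Since $\HH_w$ has mass at least $\bar mp_w/4$,
$$\P(g_0(0)\in B)\le\frac{4\theta}{\bar m}\,\rho\Big(B\cap\bigcup_{h\in\HH}I_h\Big)\qquad(B\subset(0,\infty)).$$
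Let $g=g_0$ on an independent event of probability $\min\{1,\bar m/4\theta\}$, and let $g=0$ otherwise. This stationary process has property (1).

\section{Completion of the Main Step}

Property (2) will follow once we show that
\begin{equation}\label{goal}
\P\big(\max_wA_{N_w}g_0>\beta\lambda\big)\ge1/16.
\end{equation}
Consider leaves $w$ all of whose letters exceed $b$. Let $X_w$ be the event that, for every $s$, we have $\omega_{v_s}(0)\in R_{v_s}$ and $\omega_v(0)\notin R_v^{D_v}$ for each later sibling $v$ of $v_s$. These events are disjoint. By Lemma \ref{cover} and (\ref{alpha}), their probabilities sum to at least $\alpha^K\ge1/2$. It suffices to prove that $A_{N_w}g_0>\beta\lambda$ with probability at least $1/8$ given $X_w$.

Fix $w$. Call $v$ \emph{old} if $v^*<w$, and let $\mathcal G$ be generated by the processes and offsets of all other nodes. Then $X_w\in\mathcal G$. Write $z_r=\omega_{v_r}(0)$. Take $\vartheta$ from (L3) with $N=N_w$, let $a$ be uniform in the product set there, and let $a_r$ be its coordinate belonging to $v_r$. Put
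$$\Delta_s=\E_a\Big[(1-\vartheta(a))\prod_{r<s}\varphi_{v_r}(z_r+a_r)\Big].$$
Given $X_w$, the $z_r$ are independent and uniform on the $R_{v_r}$. Hence $\Delta_s$ has conditional mean at most $\frac1{16}(1-7\gamma)^{-K}\le\frac18$. The following two events are independent given $X_w$, and each has conditional probability at least $1/2$:
\begin{itemize}
\item $\sum_s\Delta_s\le K/4$;
\item for each node that is not old, $[0,n_{N_w}]$ lies in a single one of its intervals.
\end{itemize}
For the second we used $L_v\ge2Mn_{N_w}$. From now on assume that $X_w$ and both events occur.

\medskip\noindent\textbf{The mean.} Let $F^{(s)}$ be the sum of $F_{w'}$ over the leaves $w'<w$ that first differ from $w$ in letter $s$. Let $0\le y\le n_{N_w}$. In each term of $F^{(s)}(y)$, the factors belonging to later siblings of $v_1,\dots,v_s$ equal 1. Apart from those of $v_1,\dots,v_s$ themselves, all remaining factors belong to distinct old nodes.

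There are at least $b$ choices for letter $s$ of $w'$, and for each later letter. Integrating the old factors and summing over one letter at a time, we obtain a factor of at least $\alpha$ each time. Thus
$$\E(F^{(s)}(y)\mid\mathcal G)\ge\tfrac12\,\1\{z_s+y\notin R_{v_s}\}\prod_{r<s}\varphi_{v_r}(z_r+y).$$
Average this over $y=n_k$, $k\le N_w$. By (L3) and Lemma \ref{cover}, the result is at least $\frac\beta2(\frac12-\Delta_s)$. If $g'\le g_0$ denotes the part of $g_0$ coming from leaves $w'<w$, we conclude that
$$\E(A_{N_w}g'\mid\mathcal G)\ge\theta\cdot\frac\beta2\cdot\frac K4=2\beta\lambda.$$

\noindent\textbf{The variance.} Put $U=u_{k_w}$. Then $g'\le U$, and (L2) gives $N_w\ge U^5$. For an old node $v$ we have $N_{v^*}\le u_{h_w}$, so $L_v\le2Mn_{u_{h_w}}\le U$, again by (L2). Given $\mathcal G$, the variables $g'(y)$ and $g'(y')$ are therefore independent when $|y-y'|\ge U$. Hence
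$$\operatorname{Var}(A_{N_w}g'\mid\mathcal G)\le2U^3/N_w\le2U^{-2}\le(\beta\lambda)^2/2.$$
By Chebyshev's inequality, $A_{N_w}g'>\beta\lambda$ with conditional probability at least $1/2$. This proves (\ref{goal}), and with it Proposition \ref{step} and Theorem \ref{main}.\qed

\section{The Converse for the Primes}

We first work on $\Z$, with $f\ge0$ finitely supported. Let $\Pi_w$ be the product of the primes up to $w$. Put $B_w=\Pi_w/\phi(\Pi_w)$, which is comparable to $\log w$, and $\nu_w(n)=B_w\1\{(n,\Pi_w)=1\}$. The symbol $\E$ now denotes the mean of a periodic function. Define
$$P_kf(x)=\frac k{2^k}\sum_{p\le2^k}f(x+p),\qquad Q_{k,w}f(x)=\frac1{2^k}\sum_{n=1}^{2^k}\nu_w(n)f(x+n).$$
Then $A_Nf\lesssim P_kf$ when $2^{k-1}<n_N\le2^k$. The $P_k$ are uniformly bounded on $\ell^1$, so we may always assume that $k$ exceeds a large absolute constant.

\begin{lemma}\label{brun}
Let $w\le\exp(k^{1/10})$, $r\le k^{1/4}$ and $(d,\Pi_w)=1$. If $F$ is a product of $r$ translates of $\nu_w$, and $I$ is an interval of length at most $2^k$, then
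$$\sum_{n\in I,\ n\equiv a\,(d)}F(n)=\frac{|I|}d\,\E F+O\big(2^ke^{-\sqrt k}/d+2^{k/2}\big).$$
\end{lemma}

\begin{proof}
This is Brun's pure sieve. With $s=\lceil k^{3/4}\rceil$, truncating inclusion--exclusion after $s$ and after $s+1$ prime factors bounds $B_w^{-r}F$ from both sides. Each truncation involves at most $(1+rw)^{s+1}$ progressions, and each progression is counted with error at most 1. The means of the two truncations differ by at most $(r\sum_{p\le w}1/p)^{s+1}/(s+1)!\le e^{-s}$. Now multiply by $B_w^r\le k^r$.
\end{proof}

The next lemma removes the large primes from the sieve. It combines smooth sieve weights, as in \cite{GT}, with an autocorrelation argument of the kind used in \cite{UZ}.

\begin{lemma}\label{sieve}
Let $k^{12}\le w_k\le\exp(k^{1/10})$ and $\lambda>0$. Outside a set of size $\lesssim\|f\|_1/\lambda$, we have $P_kf\lesssim Q_{k,w_k}f+\lambda$ for all $k$.
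\end{lemma}

\begin{proof}
Write $w=w_k$, $z=2^{k/16}$ and $V=B_w/B_z$. Fix a smooth $\chi$ supported in $[-1,1]$ with $|\chi|\le\chi(0)=1$. For a fixed Schwartz function $\psi$,
$$\Theta(n):=\sum_{d\mid(n,\Pi_z/\Pi_w)}\mu(d)\chi\Big(\frac{\log d}{\log z}\Big)=\int\psi(t)\prod_{p\mid n,\ w<p\le z}(1-p^{-it/\log z})\,dt,$$
where $\mu$ is the M\"obius function. Mertens' estimates give $\sum_{p\le z}p^{-1}|1-p^{-it/\log z}|\lesssim\log(2+|t|)$. So the mean of the absolute value of two or four such products is at most $V(2+\max|t_i|)^{O(1)}$. It follows that $\E\Theta^2,\E\Theta^4\lesssim V$. Also $\E\Theta^2\ge V$, since $\Theta=1$ on a set of density $V$.

Thus $\sigma=\Theta^2/\E\Theta^2$ satisfies $\E\sigma=1$ and $\E\sigma^2\lesssim1/V$, and $\nu_w\sigma\gtrsim k$ at all primes above $z$. Write $\Theta^2(n)=\sum_{d\mid n}b_d$, where $d\mid\Pi_z/\Pi_w$, $|b_d|\le\prod_{p\mid d}3$ and $\sum|b_d|\le z^2$. The events $d\mid n$ and $d'\mid n+h$ have covariance $(l\1_{l\mid h}-1)/dd'$, where $l=(d,d')$. This vanishes for $l=1$. An integer $0<|h|\le2^k$ has at most $k$ prime factors, so
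$$|\operatorname{Cov}(\sigma,\sigma(\cdot+h))|\lesssim k^8\Big(\prod_{p\mid h,\,p>w}\Big(1+\frac9p\Big)-1+\prod_{p>w}\Big(1+\frac9{p^2}\Big)-1\Big)\lesssim\frac{k^9}w.$$
Let $E_k=2^{-k}\nu_w(\sigma-1)\1_{[1,2^k]}$. Expand $\sigma$ and apply Lemma \ref{brun} with $r=2$. Since $B_w\le k$ and $B_w/V\lesssim k$, we get
\begin{equation}\label{corr}
\|E_k\|_2^2\lesssim k2^{-k},\qquad\Big|\sum_nE_k(n)E_k(n+h)\Big|\lesssim k^{-2}2^{-k}\quad(h\ne0).
\end{equation}
Here the errors from Lemma \ref{brun} total $2^{-k}k^{O(1)}(e^{-\sqrt k}+z^42^{-k/2})$, which is negligible.

Let $\Omega$ be the set where the centered Hardy--Littlewood maximal function of $f$ exceeds $\lambda$. Let $f_k$ be the restriction of $f$ to the points $y$ with $f(y)\le\lambda2^k/k$ that lie within $2^k$ of $\Z\setminus\Omega$. Then $P_kf=P_kf_k$ for all $k$, outside a set of size
$$\lesssim|\Omega|+\sum_k\frac{2^k}k\#\{f>\lambda2^k/k\}\lesssim\|f\|_1/\lambda.$$
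The primes $p\le z$ contribute operators whose $\ell^1$ norms are summable in $k$. The rest of $P_kf_k(x)$ is $\lesssim Q_{k,w}f(x)+|\sum_nE_k(n)f_k(x+n)|$. By (\ref{corr}), the squares of the last term, summed over $x$ and $k$, total
$$\lesssim\sum_k\big(k2^{-k}\|f_k\|_2^2+k^{-2}\lambda\|f\|_1\big)\lesssim\lambda\|f\|_1.$$
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{block}
For all $D\ge2$ and $\lambda>0$, we have $\#\{\sup_{D\le N\le e^D}A_Nf>\lambda\}\lesssim\|f\|_1/\lambda$.
\end{lemma}

\begin{proof}
The relevant $k$ are covered by a bounded number of ranges $k_0\le k\le e^L$ with $L=k_0^{1/50}$. Fix one, and put $w=e^{12L}$ and $B=B_w\lesssim L$. By Lemma \ref{sieve}, it suffices to prove the weak type bound for $\max_kQ_{k,w}f$.

Let $k_1=k_0+2^\ell$, where $2^\ell$ is the least power of two above $e^L$. In a translate of the dyadic grid, let $I_k(x)$ be the cell of length $2^k$ containing $x$. For $\omega\in\Z_{\Pi_w}$ put
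$$U_k(x,\omega)=2^{-k}\sum_{y\in I_k(x)}f(y)\nu_w(y-\omega).$$
For a random translate, $Q_{k,w}f(x)\le2U_{k+1}(x,x)$ with probability at least $1/2$. By homogeneity it is therefore enough to prove, for each grid, that
\begin{equation}\label{diag}
\#\big\{x:\max_{k_0\le k\le k_1}U_k(x,x)>4\big\}\lesssim\|f\|_1.
\end{equation}
For fixed $\omega$, the $U_k$ form a martingale as $k$ decreases. We will transfer Doob's inequality to the diagonal $\omega=x$ by means of a polynomial of low degree.

Stop the martingales on the maximal cells, of length at least $2^{k_0}$, where $f$ has mean greater than 1. This changes them at no more than $\|f\|_1$ points $x$. Now $U_k(x,\cdot)$ is a nonnegative combination of translates of $\nu_w$, with total coefficient $a_k(x)\le2$ and $\sum_xa_k(x)=\|f\|_1$. In particular $0\le U_k\le2B$. By Lemma \ref{brun} and Markov's inequality, we may also discard the $x$ with $U_{k_1}(x,x)>1$.

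Let $H(t)$ be the probability that a binomial variable with $m=\lceil32BL^4\rceil$ trials and parameter $t/2B$ is at least $3m/4B$. This is a polynomial of degree $O(L^5)$, increasing from 0 to 1 on $[0,2B]$. By Chebyshev's inequality, $H(1)\le L^{-4}$ and $H(2)\ge1/2$. Summing over the intervals $[i,j]$ with integer endpoints obtained by repeatedly bisecting $[k_0,k_1]$, including that interval itself, put
$$Z=(\ell+1)^2\sum(U_i-U_j)^2,\qquad Y=(\ell+1)^2\sum(U_i-U_j)^2H(U_i).$$
Suppose $U_{k_1}\le1$ and $U_k>4$. Pass from $k_1$ to $k$ through at most $\ell+1$ of these intervals. After the last value that is at most 2, some step has size at least $1/(\ell+1)$ and ends above 2. Hence $Y\ge1/2$.

For each of the $\ell+1$ lengths, $S=\sum(U_i-U_j)^2$ is the quadratic variation of a martingale with values in $[0,2B]$. Thus $\sum_x\E_\omega S\le2B\|f\|_1$. The energy inequality \cite{Ga} gives $\sum_xS^r\le r!\,(8B^2)^{r-1}\sum_xS$ for integers $r\ge1$. Consequently
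\begin{equation}\label{moments}
\sum_x\E_\omega Z\lesssim L^4\|f\|_1,\qquad\sum_x\E_\omega Y^r\le r!\,(CL^5)^r\|f\|_1.
\end{equation}
Let $F(t)=1-\sin(\sqrt t)/\sqrt t$. Then $0\le F(t)\le\min\{2,t\}$, and $F(t)\gtrsim1$ for $t\ge1/2$. For odd $s$, its Taylor polynomial $F_s$ of degree $s$ satisfies
$$F(t)\le F_s(t)\le F(t)+t^{s+1}/(2s+3)!\qquad(t\ge0).$$
Take the least odd $s\ge CL^5$. Where $\max_kU_k\le1$ we have $Y\le L^{-4}Z$. Doob's inequality for each $\omega$, together with (\ref{moments}), now gives
$$\sum_x\E_\omega F_s(Y(x,\omega))\lesssim\|f\|_1.$$
As a polynomial in the $U_k$, the function $F_s(Y)$ has no constant term. Its degree is $O(L^{10})\le k_0^{1/4}$, and the absolute values of its coefficients sum to $\exp(O(L^{10}))$. Apply Lemma \ref{brun} on each cell of length $2^{k_0}$. Replacing $\E_\omega$ by evaluation at $\omega=x$ changes the last sum by at most
$$\exp\big(O(L^{10})-\sqrt{k_0}\big)\sum_{k=k_0}^{k_1}\sum_xa_k(x)\lesssim\|f\|_1.$$
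Since $F_s(Y)\gtrsim\1\{Y\ge1/2\}$, this proves (\ref{diag}).
\end{proof}

\begin{lemma}\label{long}
If $H\ge100$, $f\le H$ and $\lambda\ge1/H$, then $\#\{\sup_{N\ge\exp\exp H}A_Nf>\lambda\}\lesssim\|f\|_1/\lambda$.
\end{lemma}

\begin{proof}
Let $\Phi_X(n)=X^{-1}(1-|n|/X)_+$. For a function $\xi$ of period $q$, put $M_\xi f=\sup_{X\in q\N}|(\xi\Phi_X)*f|$. The kernel $\xi\Phi_X$ is the convolution of $\xi\Phi_q$ with a triangular average on $q\Z$. Moreover $\widehat{\Phi_q}\ge0$, and its translates by the points $a/q$ sum to 1. By the Hardy--Littlewood theorem, $M_\xi$ has weak $(1,1)$ norm $\lesssim\E|\xi|$, and $\ell^2$ norm at most a constant times the largest Fourier coefficient of $\xi$.

Let $v_i=2^{2^i}$, and let $i_0$ be minimal with $v_{i_0}\ge H$. For a relevant $k$, let $i$ be maximal with $v_i\le k/2$. Then $i\ge i_0$, $\Pi_{v_i}\le2^k$, and $\nu_{k^{12}}\lesssim\nu_{v_i}$ by Mertens' theorem. Taking a multiple $X$ of $\Pi_{v_i}$ in $[2^{k+1},2^{k+2}]$, we find
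$$Q_{k,k^{12}}f\lesssim(\nu_{v_i}\Phi_X)*f\le M_{\nu_{v_{i_0}}}f+\sum_{j\ge i_0}M_{\nu_{v_{j+1}}-\nu_{v_j}}f.$$
The Fourier coefficient of $\nu_w$ at a reduced fraction $a/q$ with $q\mid\Pi_w$ is $\mu(q)/\phi(q)$. The last sum therefore has $\ell^2$ norm $\lesssim\sum_{j\ge i_0}v_j^{-1}\|f\|_2\lesssim\|f\|_2/H$. It exceeds $\lambda$ at $\lesssim\|f\|_1/(H\lambda^2)\le\|f\|_1/\lambda$ points. Lemma \ref{sieve} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $t_{-1}=0$, and end a finite skeleton with $\infty$. For $h\ge-1$ let $f_h=|f|\1\{t_h<|f|\le t_{h+1}\}$, $m_h=\|f_h\|_1$ and $F_h=\sup_{N\in\S}A_Nf_h$. We claim that, in any system,
\begin{equation}\label{class}
\mu(F_h>\lambda)\lesssim m_h/\lambda\qquad(1/t_{h+1}\le\lambda\le1).
\end{equation}
The lengths $N<100$ are harmless. All the averages with $N\le t_h$ vanish outside a set of measure $t_h\mu(f_h>0)\le m_h$. The other elements of $\S$ below $t_{h+1}$ lie in $[t_h,e^{t_h}]$. These, and the lengths between $t_{h+1}$ and $\exp\exp t_{h+1}$, are covered by three applications of Lemma \ref{block}. Lemma \ref{long} covers the rest. Both lemmas pass to dynamical systems by Calder\'on's transference \cite{Ca}, so (\ref{class}) holds.

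We add these estimates as in Stein and Weiss \cite{SW}. If $1/t_{h+1}\le\varepsilon_h\le1$, then (\ref{class}) bounds the integral of $F_h$ over $\{\varepsilon_h<F_h\le1\}$ by $Cm_h\log(e/\varepsilon_h)$. Discarding the sets $\{F_h>1\}$, we obtain for $0<\delta\le1$
$$\mu\Big(\sum_{h\ge j}F_h>\delta+\sum_{h\ge j}\varepsilon_h\Big)\lesssim\frac1\delta\sum_{h\ge j}m_h\log\frac e{\varepsilon_h}.$$
For finite $\S$, take $j=-1$, $\delta=1$ and $\varepsilon_h=(h+3)^{-2}$. The bound on $W(\S)$ follows by homogeneity. For infinite $\S$, take $\varepsilon_h=m_h+2^{-h}$ and let $j\to\infty$. The maximal function of $f\1\{|f|>t_j\}$ then tends to zero in measure. The averages of the bounded remainder converge a.e.\ by \cite{Bo2,Wi}, and so do those of $f$ along $\S$.
\end{proof}

\section{Notes on the Proof}

\begin{itemize}
\item We have not closed the gap between $\kappa$ and the logarithm. It arises in Lemma \ref{cover}: the random translates overlap in a proportion of order $\gamma$, which forces $\gamma\lesssim1/K$ and so at least $K$ children per node.
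\item We prove no converse for the $d$th powers. Section 7 depends on a sieve majorant of very small height, which the powers lack.
\item The theorems on Poisson spacings used in \cite{La} are not needed. Lemma \ref{thin} separates the residues only at a fixed scale, and the random translates supply the rest of the measure.
\item It is essential to the construction that the limiting distribution have a part that is uniform on a product set. For a general polynomial, the number of preimages modulo $p$ varies with the residue. Our results therefore do not settle the conjecture in \cite{La} that all nonlinear polynomials are persistently universally $L^1$-bad.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bo2} J. Bourgain, An approach to pointwise ergodic theorems, \emph{Lecture Notes in Math.} 1317, Springer, 1988, 204--223.
\bibitem{Bo1} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, \emph{Publ. Math. IH\'ES} 69 (1989), 5--45.
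\bibitem{BM} Z. Buczolich and R. D. Mauldin, Divergent square averages, \emph{Ann. of Math.} 171 (2010), 1479--1530.
\bibitem{Ca} A. P. Calder\'on, Ergodic theory and translation-invariant operators, \emph{Proc. Nat. Acad. Sci. USA} 59 (1968), 349--353.
\bibitem{Co} J.-P. Conze, Convergence des moyennes ergodiques pour des sous-suites, \emph{M\'em. Soc. Math. France} 35 (1973), 7--15.
\bibitem{Fo} J. Fornal, Pointwise ergodic theorem along primes of the form $x^2+ny^2$, arXiv:2508.15466.
\bibitem{FMS} A. Fragkos, H. Mousavi and A. Stokolosa, Polynomial ergodic averages along short intervals, arXiv:2608.24831.
\bibitem{Ga} A. M. Garsia, \emph{Martingale Inequalities}, Benjamin, 1973.
\bibitem{GT} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.
\bibitem{LMR} M. T. Lacey, H. Mousavi and Y. Rahimi, Endpoint $\ell^r$ improving estimates for prime averages, arXiv:2101.10401.
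\bibitem{La} P. LaVictoire, Universally $L^1$-bad arithmetic sequences, \emph{J. Anal. Math.} 113 (2011), 241--263; arXiv:0905.3865.
\bibitem{Mo} H. Mousavi, On the distribution of prime squares and its applications, arXiv:2611.00485.
\bibitem{Sa} S. Sawyer, Maximal inequalities of weak type, \emph{Ann. of Math.} 84 (1966), 157--174.
\bibitem{SW} E. M. Stein and N. J. Weiss, On the convergence of Poisson integrals, \emph{Trans. Amer. Math. Soc.} 140 (1969), 35--54.
\bibitem{Ta} T. Tao, Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group, \emph{Forum Math. Sigma} 3 (2015), e27.
\bibitem{Tr} B. Trojan, Endpoint estimates for the maximal function over prime numbers, arXiv:1907.04753.
\bibitem{UZ} R. Urban and J. Zienkiewicz, Weak type $(1,1)$ estimates for a class of discrete rough maximal functions, \emph{Math. Res. Lett.} 14 (2007), 227--237.
\bibitem{Wi} M. Wierdl, Pointwise ergodic theorem along the prime numbers, \emph{Israel J. Math.} 64 (1988), 315--336.
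\end{thebibliography}

\end{document}
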